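\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\capa}{\textnormal{cap}}
\newcommand{\moins}{{\mathbf{-1}}}
\newcommand{\zero}{{\mathbf{0}}}
\newcommand{\plus}{{\mathbf{+1}}}

\begin{document}

\title[Metastability for the Blume--Capel model: a short proof]
{A short proof of the metastability of the two-dimensional
Blume--Capel model on a large torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Landim, Lemire
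and Mourragui on the Blume--Capel model with zero chemical potential
and small magnetic field, on a torus whose side grows with the inverse
temperature. On an explicit time scale, the dynamics reduces to a
three-state Markov chain which moves from the phase $-1$ to the phase
$0$ and then to the phase $+1$. Our condition on the growth of the
torus is slightly weaker than theirs. We also show that the statement
can fail if the side does not diverge.
\end{abstract}

\maketitle

\section{Introduction}

In the Blume--Capel model, every site of the square lattice carries one
of the three spins $-1$, $0$, $+1$. Let $\TT_L=\mathbb Z/L\mathbb Z$,
$\Lambda=\TT_L\times\TT_L$ and $\Omega=\{-1,0,1\}^\Lambda$. With zero
chemical potential and magnetic field $h>0$, the energy of a
configuration $\sigma\in\Omega$ is
\[
\HH(\sigma)\;=\;\sum_{\{x,y\}}\big(\sigma(x)-\sigma(y)\big)^2
\;-\;h\sum_{x\in\Lambda}\sigma(x)\;,
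\]
where $\{x,y\}$ runs over the nearest-neighbor bonds of $\Lambda$.

The Metropolis dynamics $(\sigma_t)_{t\ge0}$ at inverse temperature
$\beta$ changes one spin at a time, to either of the two other values.
If $\eta$ and $\xi$ differ at exactly one site, the flip from $\eta$ to
$\xi$ has rate
\[
R(\eta,\xi)\;=\;\exp\{-\beta\,[\HH(\xi)-\HH(\eta)]_+\}\;.
\]
This chain is reversible for the Gibbs measure
$\mu\propto e^{-\beta\HH}$. We write $\mb s$ for the configuration with
all spins equal to $s$, and $\ms M=\{\moins,\zero,\plus\}$.

Landim, Lemire and Mourragui \cite{LLM} let $L$ grow with $\beta$ and
showed that, on a suitable time scale, the dynamics behaves as a Markov
chain which jumps from $\moins$ to $\zero$ and from $\zero$ to $\plus$.
Theirs is the only proof we know. It estimates the capacities between
the points of $\ms M$, deduces the convergence of the trace on $\ms M$
by the method of \cite{BL}, bounds the time spent outside $\ms M$, and
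concludes with a criterion from \cite{LLoM}.

The proof given here needs neither trace processes nor variational
principles. We choose the valley of $\mb s$ so that the chain, once
outside, is unlikely to return. The symmetry of the Green function then
gives at once the law of the exit time, its prefactor and the exit
point. It remains to show that the droplet fills the torus in a
negligible time, and this takes three lemmas.

One of these treats a point which is not discussed in \cite{LLM}. When
a droplet of $0$-spins closes around the torus, it leaves behind
isolated $-1$-spins, and each of them turns into $+1$ with probability
close to $1/2$. One has to show that these spins do not start the next
phase. This is where the divergence of $L$ is used.

The rigorous study of metastability for this model goes back to Cirillo
and Olivieri \cite{CO}, and to Manzo and Olivieri \cite{MO} in infinite
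volume. Zero chemical potential on a fixed torus is the subject of
\cite{CN,LL,CNS}. The description of the transition through growing
rectangles is due to Neves and Schonmann \cite{NS}, for the Ising
model. The prefactor for that model was computed by Bovier and Manzo
\cite{BM}, and in growing volumes by Bovier, den Hollander and Spitoni
\cite{BHS}. From \cite{LL,LLM} we borrow the idea of delimiting a
valley by the number of flipped spins, the counting of configurations
by connected components, and the first-step analysis at a critical
droplet. Lemma \ref{wait} is a variant of \cite[Lemma 5.7]{LLM}. No
result of these papers is used below.

\section{Notation and Results}

Throughout, $0<h<1$ and $2/h$ is not an integer. As in \cite{LLM}, the
side grows with $\beta$: except in Section \ref{fixed},
$L=L(\beta)\to\infty$. All limits are taken as $\beta\to\infty$, all
estimates are for $\beta$ large, and $C$ is a constant which depends
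only on $h$. Set
\[
n=\lfloor 2/h\rfloor\ge2\;,\quad N=n(n+1)\;,\quad
\gamma=(n+1)h-2\;,\quad \Gamma=4(n+1)-h(N+1)\;.
\]
Then $nh<2$ and $0<\gamma<h$.

The law of the chain started at $\eta$ is $\PP_\eta$, and
$\lambda(\eta)=\sum_\xi R(\eta,\xi)$ is its holding rate. We write
$H_{\ms A}$ for the hitting time of a set $\ms A$, and $H^+_{\ms A}$
for the first visit to $\ms A$ after the first jump. Rectangles may
have either orientation.

\smallskip\noindent{\bf Critical droplet.}
For $s\in\{-1,0\}$, consider an $n\times(n+1)$ rectangle with one extra
site attached to one of its long sides. Put the spin $s+1$ on this set
and the spin $s$ elsewhere. The configurations so obtained form the set
$\mf R^l_s$, and their energy is $\HH(\mb s)+\Gamma$.

\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{A}
L^2e^{-2\beta}\;\to\;0\;.
\end{equation}
Then $\PP_{\mb s}[H_{\mf R^l_s}<H_{\ms M\setminus\{\mb s\}}]\to1$ for
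$s=-1,0$.
\end{theorem}

\smallskip\noindent{\bf The order of the phases.}
The other two results require that
\begin{equation}\label{B}
L\,e^{-\gamma\beta}\;\to\;0\qquad\text{and}\qquad
L^3e^{-(2-h)\beta}\;\to\;0\;.
\end{equation}
This implies \eqref{A}. The hypothesis of \cite{LLM} is \eqref{B} with
$L^4$ in place of $L^3$.

\begin{theorem}\label{T2}
Under \eqref{B}, $\PP_\moins[H_\plus<H_\zero]\to0$ and
$\PP_\zero[H_\moins<H_\plus]\to0$.
\end{theorem}

\smallskip\noindent{\bf Metastability.}
For $\eta\notin\ms B$ let
$\capa(\eta,\ms B)=\mu(\eta)\lambda(\eta)\PP_\eta[H_{\ms B}<H^+_\eta]$,
and define the time scale
\[
\theta_\beta\;=\;\frac{\mu(\moins)}{\capa(\moins,\{\zero,\plus\})}\;\cdot
\]
Let $\Psi(\mb s)=s$ for $\mb s\in\ms M$, and let $\Psi$ take a fourth
value $\mf d$ on $\Omega\setminus\ms M$.

\begin{theorem}\label{T3}
Under \eqref{B},
\begin{equation}\label{theta}
\theta_\beta\;=\;[1+o(1)]\,\frac{3}{4(2n+1)}\,\frac{e^{\Gamma\beta}}{L^2}\;\cdot
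\end{equation}
Moreover, for every $\mb s\in\ms M$, the finite-dimensional
distributions of $\Psi(\sigma_{t\theta_\beta})$ under $\PP_{\mb s}$
converge to those of the Markov chain on $\{-1,0,1\}$ which starts at
$s$, jumps from $-1$ to $0$ and from $0$ to $1$ at rate one, and has no
other jumps.
\end{theorem}

These statements contain Theorems 2.1--2.3 of \cite{LLM}.

Section \ref{tools} collects the flip rates and an identity for exit
problems. The droplet is created in Section \ref{nucl} and grows in
Section \ref{growth}. The theorems are deduced in Section \ref{proofs}.
Section \ref{fixed} shows that the assumption $L\to\infty$ cannot be
removed.

\section{Flip rates and exit problems}\label{tools}

\noindent{\bf Fast and slow flips.}
Let
\[
\epsilon=e^{-h\beta}\;,\qquad \rho=e^{-(2-h)\beta}\;,
\qquad\text{so that}\quad
\rho\le\epsilon\le e^{-\gamma\beta}\;,\quad
\epsilon^n=\rho\,e^{-\gamma\beta}\;.
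\]
If the four neighbors of a site have spins adding up to $S$, changing
its spin from $u$ to $v$ changes the energy by $(v-u)[4(u+v)-2S-h]$. A
flip is \emph{fast} if it does not increase the first sum in $\HH$, and
\emph{slow} otherwise. The fast flips and their rates are:
\[
\begin{array}{rl@{\qquad}rll}
-1\to0: & 1\text{ if }S\ge-2\;, &
0\to-1: & 1\text{ if }S\le-3\;, & \epsilon\text{ if }S=-2\;,\\
0\to+1: & 1\text{ if }S\ge2\;, &
+1\to0: & 1\text{ if }S\le1\;, & \epsilon\text{ if }S=2\;,\\
-1\to+1: & 1\text{ if }S\ge0\;, &
+1\to-1: & 1\text{ if }S\le-1\;, & \epsilon^2\text{ if }S=0\;.
\end{array}
\]
A slow flip has rate at most $\rho$, and at most $\rho e^{-2\beta}$ if
the site agrees with its four neighbors. Hence, under \eqref{A}, if $p$
bonds join unequal spins, then
\begin{equation}\label{slow}
\text{the slow flips have total rate at most }(4p+1)\rho\;.
\end{equation}

Given a background spin $s\in\{-1,0\}$, a configuration is \emph{pure}
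if it equals $s+1$ on a set $A$ and $s$ elsewhere. We then identify it
with $A$. Its energy is $\HH(\mb s)+E(A)$, where
\[
E(A)\;=\;|\partial A|-h|A|
\]
and $\partial A$ is the set of bonds leaving $A$. A site with $k$
neighbors in $A$ is added at rate $1$ if $k\ge2$, and $\rho$ if $k=1$.
It is removed at rate $1$ if $k\le1$, $\epsilon$ if $k=2$, and at most
$\rho\epsilon^2$ if $k\ge3$. A flip to the third spin value is slow and
has rate at most $\rho^2$, unless the site is \emph{isolated}, that is,
differs from all its neighbors.

A \emph{line} is a row or a column. Each line which $A$ meets without
filling it contains at least two bonds of $\partial A$.

\smallskip\noindent{\bf Leaving a set.}
Fix $\ms V\subsetneq\Omega$ and $o\in\ms V$, and let $\tau$ be the exit
time from $\ms V$. Define the weights $w$, the conductances $c$ and the
function $g$ by
\[
w(\eta)=\frac{\mu(\eta)}{\mu(o)}\;,\quad
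c(\eta,\xi)=w(\eta)R(\eta,\xi)\;,\quad
g(\eta)=\PP_\eta[H_o<\tau]\;.
\]
Note that $c(\eta,\xi)=w(\eta)\wedge w(\xi)$ when $\eta$ and $\xi$
differ at one site. Let
\[
\kappa\;=\;\sum_{\eta\in\ms V}\sum_{\xi\notin\ms V}g(\eta)\,c(\eta,\xi)\;.
\]
The next lemma is standard; see \cite{BdH}, and \cite{K} for the use of
returns to a point in proving exponential laws.

\begin{lemma}\label{exit}
Under $\PP_o$, the following hold.
\begin{itemize}
\item[(a)] The time spent at $\eta\in\ms V$ before $\tau$ has mean
$g(\eta)w(\eta)/\kappa$. For $\eta=o$ it is exponentially distributed.
\item[(b)] The chain leaves $\ms V$ by the jump $(\eta,\xi)$ with
probability $g(\eta)c(\eta,\xi)/\kappa$.
\item[(c)] $\kappa=\capa(o,\ms V^c)/\mu(o)
=\frac12\sum_{\eta,\xi\in\Omega}c(\eta,\xi)[g(\eta)-g(\xi)]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U(\eta,\xi)$ be the mean time spent at $\xi$ before $\tau$,
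starting from $\eta$. By reversibility and the strong Markov property,
\[
U(o,\eta)\;=\;w(\eta)\,U(\eta,o)\;=\;w(\eta)\,g(\eta)\,U(o,o)\;.
\]
The exit jump is $(\eta,\xi)$ with probability $U(o,\eta)R(\eta,\xi)$.
These probabilities add up to one, so $U(o,o)=1/\kappa$. The time spent
at $o$ is a geometric sum of independent exponential variables, and is
therefore exponential with rate $\lambda(o)\PP_o[\tau<H_o^+]$. This
proves (a), (b) and the first identity in (c).

The same rate equals $-(\mathcal Lg)(o)$, where $\mathcal L$ is the
generator. As $\mathcal Lg=0$ on $\ms V\setminus\{o\}$ and $g=0$
outside $\ms V$, we get $\kappa=-\sum_\eta w(\eta)g(\eta)(\mathcal
Lg)(\eta)$. A summation by parts gives the second identity.
\end{proof}

\section{The formation of a critical droplet}\label{nucl}

This section assumes only \eqref{A}. Fix $s\in\{-1,0,1\}$ and let
$A(\sigma)=\{x:\sigma(x)\ne s\}$. For $s=1$ we agree that no
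configuration other than $\plus$ is pure, and that
$\mf R^l_1=\varnothing$. The \emph{valley} of $\mb s$ is
\[
\ms V_s\;=\;\{\sigma:|A(\sigma)|\le N\}\,\cup\,
\{\sigma:A(\sigma)\text{ lies in an }n\times(n+2)\text{ rectangle}\}
\,\cup\,\mf R^l_s\;.
\]
The second set contains the dead ends which begin with a site attached
to a short side of an $n\times(n+1)$ rectangle. We use the notation of
Lemma \ref{exit} with $\ms V=\ms V_s$ and $o=\mb s$, and write
$\tau_s$, $\kappa_s$ for $\tau$, $\kappa$. For $s\ne1$, let $\mf R_s$
be the set of pure $n\times(n+1)$ rectangles, and let $\mf D_s$ be the
set of such rectangles with two adjacent sites attached to a long side.

\begin{proposition}\label{P1}
Under $\PP_{\mb s}$, the following hold.
\begin{itemize}
\item[(a)] $\sup_{t\ge0}\PP_{\mb s}[\sigma_t\in\ms V_s\setminus\{\mb
s\}]\to0$, and $\kappa_s\tau_s$ converges in law to an exponential
variable of mean one.
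\item[(b)] If $s\neq1$, then
$\kappa_s=[1+o(1)]\frac{4(2n+1)}3L^2e^{-\Gamma\beta}$, and with
probability tending to one the chain leaves $\ms V_s$ by a jump from
$\mf R^l_s$ to $\mf D_s$.
\item[(c)] $\kappa_1=o(L^2e^{-\Gamma\beta})$.
\end{itemize}
\end{proposition}

We begin with the energy of small droplets.

\begin{lemma}\label{iso}
Suppose that $A=A(\sigma)$ has $j$ connected components and that
$1\le|A|\le(n+1)^2$. Then:
\begin{itemize}
\item[(a)] $E(A)\ge4-h+2(j-1)$;
\item[(b)] $E(A)\ge\Gamma+h+2(j-1)$ if $|A|=N$ and $A$ is not an
$n\times(n+1)$ rectangle;
\item[(c)] $\HH(\sigma)-\HH(\mb s)\ge E(A)+h$ if $\sigma$ is not pure.
\end{itemize}
\end{lemma}

\begin{proof}
Let the $i$-th component meet $a_i$ rows and $b_i$ columns, and set
$a=\max_ia_i$, $b=\sum_ib_i$. Then
\[
|A|\;\le\;\sum_ia_ib_i\;\le\;ab\;,\qquad
|\partial A|\;\ge\;2\sum_i(a_i+b_i)\;\ge\;2(a+b)+2(j-1)\;.
\]
Thus $E(A)\ge4\sqrt m-hm+2(j-1)$, where $m=|A|$. The concave function
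$4\sqrt m-hm$ equals $4-h$ at $m=1$, and exceeds $3(2-h)>4-h$ at
$m=(n+1)^2$. This gives (a).

Assertion (b) says that $|\partial A|\ge4(n+1)+2(j-1)$, which is clear
if $a+b\ge2n+2$. Otherwise, $ab\ge N$ forces $\{a,b\}=\{n,n+1\}$ and
$|A|=ab$. Every component is then a rectangle with $a\ge2$ rows. So
$j\ge2$ and $|\partial A|\ge4n+2+4(j-1)$, which suffices.

For (c), let $B\ne\varnothing$ be the set of sites whose spin is
neither $s$ nor $s+1$. If $s=-1$, then $\HH(\sigma)-\HH(\mb s)\ge
E(A)+E(B)$, and $E(B)>h$ by (a). If $s\ge0$, the spins in $B$ are lower
than $s$, so that $\HH(\sigma)-\HH(\mb s)\ge E(A)+2h|B|$.
\end{proof}

There are at most $CL^{2j}$ configurations as in the lemma with $j$
components. By \eqref{A}, the energy $2(j-1)$ compensates for the
factor $L^{2(j-1)}$. Therefore
\begin{equation}\label{mass}
w(\ms V_s\setminus\{\mb s\})\;\le\;CL^2e^{-(4-h)\beta}\;\to\;0\;,
\end{equation}
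and the configurations in (b) have total weight at most
$CL^2e^{-(\Gamma+h)\beta}$.

\begin{lemma}\label{leak}
The conductances $c(\eta,\xi)$ with $\eta\in\ms V_s\setminus\mf R^l_s$
and $\xi\notin\ms V_s$ add up to $o(L^2e^{-\Gamma\beta})$.
\end{lemma}

\begin{proof}
Such a jump adds a site $x$ to $A=A(\eta)$, and $|A|\ge N$. At most $C$
sites are adjacent to $A$, and the flips at the other sites of
$\Lambda\setminus A$ have total rate at most
$2L^2\rho e^{-2\beta}=o(\rho)$. In particular the exit rate from $\eta$
is bounded, so the configurations of Lemma \ref{iso}(b) contribute at
most $CL^2e^{-(\Gamma+h)\beta}$. There remain at most $CL^2$
configurations $\eta$, of two kinds.

In the first, $A$ is an $n\times(n+1)$ rectangle, and
$E(A)=\Gamma-(2-h)$. If $x$ is adjacent to $A$, then
$E(A\cup\{x\})=\Gamma$, and $\xi$ is not pure because
$\xi\notin\ms V_s$. Hence $w(\xi)\le e^{-(\Gamma+h)\beta}$.

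In the second, $|A|>N$ and $A$ lies in an $n\times(n+2)$ rectangle.
Then $A$ meets all $2n+2$ lines of this rectangle, so
$E(A)\ge4n+4-hn(n+2)>\Gamma-(2-h)$. The set $A\cup\{x\}$ meets at least
$2n+3$ lines and has at most $(n+1)^2$ sites. Hence
$w(\xi)\le e^{-(\Gamma+2-nh)\beta}$.

For both kinds, the sites $x$ adjacent to $A$ contribute
$o(e^{-\Gamma\beta})$ because $c(\eta,\xi)\le w(\xi)$. So do the other
sites, because $w(\eta)\le e^{-\Gamma\beta}/\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By reversibility, $\PP_{\mb s}[\sigma_t=\eta]\le w(\eta)$. The first
claim in (a) thus follows from \eqref{mass}. By \eqref{mass} and Lemma
\ref{exit}(a), $\tau_s$ is the sum of an exponential variable of mean
$1/\kappa_s$ and a nonnegative variable of mean $o(1/\kappa_s)$. This
proves the second claim. Part (c) follows from Lemma \ref{leak}.

Let $s\ne1$ and $\eta\in\mf R^l_s$. At rate one the extra site is
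removed, which leads to $\mf R_s$. There are also $k$ additions of rate
one, which lead to $\mf D_s\subset\ms V_s^c$. Here $k=1$ if the extra
site is at an end of the long side, and $k=2$ otherwise. All other
flips have total rate at most $C\epsilon$, by \eqref{slow}. With Lemma
\ref{leak}, this gives $\kappa_s\le CL^2e^{-\Gamma\beta}$.

We claim that $g\to1$ on $\mf R_s$. Build $\zeta\in\mf R_s$ site by
site, one line at a time, through rectangles of sizes $1\times1$,
$1\times2$, $2\times2,\dots,n\times n$, $n\times(n+1)$. The first site
of a line raises $E$ by $2-h$, and each further site lowers it by $h$.
As $nh<2$, the energies of these rectangles increase. So $E$ never
exceeds $4n-hn^2+2-h=\Gamma-(2-nh)$ along this path of $N$ steps. The
$L^2$ translates of the path have no step in common, and $g$ is
translation invariant. By Lemma \ref{exit}(c) and the Cauchy--Schwarz
inequality,
\[
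L^2\,e^{-[\Gamma-(2-nh)]\beta}\,\frac{[1-g(\zeta)]^2}{N}
\;\le\;\kappa_s\;\le\;CL^2e^{-\Gamma\beta}\;,
\]
which proves the claim.

Conditioning on the first jump, we get $g(\eta)=1/(k+1)+o(1)$ on
$\mf R^l_s$. Each of the $2L^2$ rectangles offers $4$ positions with
$k=1$ and $2(n-1)$ positions with $k=2$. The jumps from $\mf R^l_s$ to
$\mf D_s$ therefore contribute
\[
[1+o(1)]\,2L^2\Big\{4\cdot\frac12+2(n-1)\cdot\frac23\Big\}
e^{-\Gamma\beta}
\;=\;[1+o(1)]\,\frac{4(2n+1)}3\,L^2e^{-\Gamma\beta}
\]
to $\kappa_s$, and all other jumps contribute $o(L^2e^{-\Gamma\beta})$.
Part (b) now follows from Lemma \ref{exit}(b).
\end{proof}

\section{The growth of the droplet}\label{growth}

In this section \eqref{B} holds and $s\in\{-1,0\}$. In particular,
$L\epsilon\to0$ and $L^3\rho\to0$.

\begin{proposition}\label{P2}
Uniformly in $\xi\in\mf D_s$,
$\;\PP_\xi[H_{\ms M}=H_{\mathbf{s+1}}\le\rho^{-2}]\to1$.
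\end{proposition}

We say that the chain \emph{goes from $\eta$ to $\ms B$ with error
$\delta$} if there is a stopping time $T$, with $\EE_\eta[T]\le
C/\rho$, such that with probability at least $1-\delta$ we have
$\sigma_T\in\ms B$ and $\sigma_t$ has a spin $s+1$ for all $t\le T$.
The last requirement will be evident in each case.

A \emph{box} is a set $Q=I\times J$, where each of $I$, $J$ is either
$\TT_L$ or an arc of length between $n+1$ and $L-2$. Thus $Q$ is a
rectangle, a band or $\Lambda$. A site $x\notin Q$ has at most one
neighbor in $Q$. If it has one, let $Q^x$ be the smallest box which
contains $Q$ and $x$, and let $G=Q^x\setminus Q$. The set $G$ lies in a
single line, unless the arc being extended has length $L-2$. In that
case it lies in two adjacent lines, and we call it a \emph{gap}. A
\emph{seed} of $Q$ is a pure configuration $Q\cup\{x,y\}$, with $x$ as
above and $y\in G$ a neighbor of $x$.

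\begin{lemma}\label{wait}
From a box $Q\ne\Lambda$, the chain goes to the set of seeds of $Q$
with error $C(e^{-\gamma\beta}+L^2\rho)$.
\end{lemma}

\begin{proof}
Let $p=|\partial Q|\le4L$. We apply Lemma \ref{exit} with $o=Q$. The
set $\ms V$ consists of the $p$ sets $Q\cup\{x\}$ with $x$ adjacent to
$Q$, and of the sets $A\subset Q$ with $|Q\setminus A|<n$ and
$|\partial A|=p$. Their weights are $\rho$ and
$\epsilon^{|Q\setminus A|}$, respectively.

If $A\subset Q$ and $|Q\setminus A|<n$, every line which meets $Q$
contains at least two sites of $A$. Hence $|\partial A|\ge p$. Equality
requires that $A=Q$ if $Q$ is a band, and that $A$ meet each of these
lines in an interval if $Q$ is a rectangle. In the latter case the
missing sites lie within distance $n$ of the corners. So $\ms V$
contains at most $C$ subsets $A$ of $Q$. In such a configuration no
site is isolated, every site of $A$ has at least two neighbors in $A$,
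and at most $C$ have exactly two. A fast flip from $A$ can thus leave
$\ms V$ only if it is a removal, of rate $\epsilon$, and
$|Q\setminus A|=n-1$.

From $Q\cup\{x\}$, the flips of rate one are the removal of $x$ and one
to three additions, which produce seeds. The others have total rate at
most $4\epsilon+Cp\rho$. Hence $g(Q\cup\{x\})\ge1/5$ and $\kappa\ge
p\rho/5$. By Lemma \ref{exit}(a), the mean exit time is at most
$C/\rho$.

The exits which do not produce a seed have total conductance at most
\[
C\epsilon^n\;+\;C\epsilon\,p\rho\;+\;
\big(Cp\rho\epsilon+2L^2\rho e^{-2\beta}\big)\;+\;
p\rho\,(4\epsilon+Cp\rho)\;.
\]
The four terms account for the fast flips from subsets of $Q$, the slow
flips from proper subsets, the slow flips from $Q$, and the flips from
the sets $Q\cup\{x\}$. Divide by $\kappa$, recall that
$\epsilon^n=\rho e^{-\gamma\beta}$, and apply Lemma \ref{exit}(b).
\end{proof}

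\begin{lemma}\label{line}
If $G$ is not a gap, the chain goes from a seed $Q\cup\{x,y\}$ to $Q^x$
with error $C(\epsilon+L^2\rho)$.
\end{lemma}

\begin{proof}
Call a fast removal an \emph{erosion}, and say that it is \emph{open}
until the site is added back. Let $T$ be the first time at which the
chain reaches $Q^x$ or one of three accidents occurs: a slow flip, an
erosion at the first jump, or an erosion while another one is open.

We claim that before $T$ the configuration is $Q\cup D$, where $D$ is
an arc of $G$ with at least two sites, minus at most one corner of $Q$
not adjacent to $D$. In such a configuration no site is isolated. Since
the sides of $Q$ have length at least $3$, each site of the droplet has
at least two neighbors in it. The fast flips are therefore additions of
rate one, which extend $D$ or restore the corner, and at most $C$
erosions of rate $\epsilon$. An erosion which is not an accident occurs
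when all the sites added so far are present, so that $|D|\ge3$. It
removes an end of $D$, or a corner of $Q$ not adjacent to $D$. The
claim follows by induction.

Before $T$, at least one addition of rate one is available, and the
slow flips have total rate at most $CL\rho$. The number of sites of
$Q^x$ whose spin is not $s+1$ starts below $L$ and has drift at most
$-1/2$. Hence $\EE[T]\le2L$. The first two accidents thus have
probabilities at most $CL^2\rho$ and $C\epsilon$. The mean number of
erosions before $T$ is at most $CL\epsilon$. An open erosion is closed
at rate one, so another occurs first with probability at most
$C\epsilon$. The third accident therefore has probability at most
$CL\epsilon^2\le C\epsilon$.
\end{proof}

\begin{lemma}\label{gap}
If $G$ is a gap, the chain goes from a seed $Q\cup\{x,y\}$ to $Q^x$
with error $o(1)$.
\end{lemma}

\begin{proof}
Take $s=-1$; the case $s=0$ is settled at the end of Step 1. We may
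assume that $G$ is horizontal, so that its columns have two sites. Each
site of $G$ has exactly one neighbor in $Q$. Either $Q^x$ is a band,
and the sites of the two end columns of $G$ have a neighbor in the
\emph{sea} $\Lambda\setminus Q^x$, or $Q^x=\Lambda$ and $G$ is a ring.

A flip is \emph{regular} if it is fast, takes place in $G$, and
produces a spin $0$ or $+1$. We study the chain in which only regular
flips are allowed. The true chain agrees with it until the first
irregular flip, at which we stop. The probability of such a flip during
a given stage is at most the mean of the integral, over that stage, of
the total rate $r$ of irregular flips.

Regular flips preserve two properties of the seed:
\begin{itemize}
\item[(i)] every nonnegative spin in $G$ has a nonnegative neighbor in
$G$;
\item[(ii)] no spin $+1$ is adjacent to a spin $-1$.
\end{itemize}
Indeed, a spin leaves $-1$ only if $S\ge-2$, which gives (i). A flip
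$0\to+1$ needs $S\ge2$, which excludes a negative neighbor because the
neighbor in $Q$ has spin $0$. A flip $-1\to+1$ needs $S\ge0$, and
hence, by (ii), four neighbors with spin $0$.

By (i), (ii) and the table of rates, there are only two kinds of
irregular fast flips. The first is $+1\to-1$, at rate $\epsilon^2$. The
second is $0\to-1$, at rate $\epsilon$, at a site of $G$ or a corner of
$Q$ which has a negative neighbor in $G$. Let $K$ be the number of
negative spins in $G$ with a nonnegative neighbor in $G$. As $K\ge1$
whenever $G$ contains a negative spin, \eqref{slow} yields
\begin{equation}\label{irr}
r\;\le\;CK\epsilon\;+\;CL(\epsilon^2+\rho)\;.
\end{equation}

\smallskip\noindent\emph{Step 1: the negative spins disappear.}
Each of the $K$ spins flips to $0$ at rate one, and $G$ has at most
$2L$ sites. Hence the integral of $K$, up to the time at which $G$ has
no negative spin, has mean at most $2L$. So does the duration of this
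stage. By \eqref{irr}, an irregular flip occurs with probability at
most $CL\epsilon+CL^2(\epsilon^2+\rho)=o(1)$.

For $s=0$ the regular flips are the fast additions in $G$, and all
flips to $-1$ are slow. The same estimate holds, and this stage ends at
$Q^x$.

\smallskip\noindent\emph{Step 2: a set which the positive spins cannot
enter.}
Let $Z$ be the set of sites which jumped from $-1$ directly to $+1$. A
site of $Z$ leaves $-1$ after all its neighbors. Every other site of
$G$, except $x$ and $y$, leaves $-1$ after one of its neighbors in $G$,
and this neighbor cannot be in $Z$. By induction on time,
\begin{equation}\label{conn}
G\setminus Z\ \text{ is connected.}
\end{equation}

If $Q^x$ is a band, the end columns never carry a $+1$, by (ii). Let
$\Pi$ be a self-avoiding path in $G\setminus Z$ which joins them, and
let $\Sigma=\varnothing$.

If $G$ is a ring, fix $\lfloor L/2\rfloor$ disjoint $2\times2$ squares
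in it, and call \emph{free} those which do not meet $Z$. When a spin
$-1$ can jump to $+1$, its two flips both have rate one. The choice
between them may be made by independent fair coins, one per site,
tossed in advance. Thus $Z$ is contained in a Bernoulli set of density
$1/2$. Let $\ell=\lceil(\log L)^2\rceil$. With probability at least
$1-L(15/16)^{\ell/2-2}=1-o(1)$, any $\ell$ consecutive columns contain
a free square. If this fails, we stop and count an error. Otherwise the
free squares cut $G$ into stretches of at most $\ell$ columns. By
\eqref{conn}, all stretches but at most one are crossed by a
self-avoiding path in $G\setminus Z$ joining the two adjacent free
squares. Let $\Sigma$ be the exceptional stretch, or the empty set if
there is none. Let $\Pi$ be the union of these paths and of the free
squares.

In both cases $\Pi$ avoids $Z$ and meets every column of $G$ outside
$\Sigma$. Each site of $\Pi$ has one neighbor in $Q$ and two more in
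$\Pi$ or in the sea. The first $+1$ in $\Pi$ would therefore have to
come from a flip $0\to+1$ with $S\le1$, which is not regular. So $\Pi$
never carries a $+1$, and no column outside $\Sigma$ ever carries two.

\smallskip\noindent\emph{Step 3: the positive spins disappear.}
Number the columns of $G$ consecutively. Start from an end column or,
in the ring, from a free square chosen so that $\Sigma$ comes last. The
first column never carries a $+1$. Once the first $i$ columns have only
spins $0$ they remain so, because $S\le1$ at every site of the columns
$2,\dots,i$. A spin $+1$ in column $i+1$ then flips to $0$ at rate one
if it is alone in its column, and at rate at least $\epsilon$
otherwise. The mean time needed to clear this column is therefore at
most $1$ outside $\Sigma$, and at most $C/\epsilon$ in $\Sigma$.

Clearing the columns outside $\Sigma$ takes a mean time at most $L$,
during which $r\le CL(\epsilon^2+\rho)$. If $\Sigma\ne\varnothing$, all
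spins outside $\Sigma$ are then $0$, so that
$r\le C\ell(\epsilon^2+\rho)$ by \eqref{slow}. Clearing $\Sigma$ takes
a mean time at most $C\ell/\epsilon$. The probability of an irregular
flip in this step is at most
\[
CL^2(\epsilon^2+\rho)\;+\;C\ell^2(\epsilon+\rho/\epsilon)\;.
\]
This vanishes because $\ell\le\beta^2$ and
$\rho/\epsilon=e^{-2(1-h)\beta}$. The chain is now at $Q^x$, and the
mean time elapsed is at most $CL+C\ell/\epsilon\le C/\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Start from $\xi\in\mf D_s$. Until the line begun on the long side is
complete, it is extended at rate at least one, while all other flips
have total rate at most $C\epsilon$. So the chain goes to an
$(n+1)\times(n+1)$ square, which is a box, with error $C\epsilon$.

Now alternate Lemma \ref{wait} with Lemma \ref{line} or Lemma
\ref{gap}. The box $\Lambda$, that is, the configuration
$\mathbf{s+1}$, is reached in at most $2L$ rounds, two of which involve
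a gap. By the strong Markov property, the errors add up to at most
$CL(e^{-\gamma\beta}+L^2\rho)+o(1)=o(1)$, and the mean durations to at
most $CL/\rho=o(\rho^{-2})$. No other point of $\ms M$ is visited,
since a spin $s+1$ is always present. Markov's inequality completes the
proof.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
\label{proofs}

Since $\ms V_s\cap\ms M=\{\mb s\}$, Theorem \ref{T1} follows from
Proposition \ref{P1}(b).

Assume \eqref{B} and let $s\in\{-1,0\}$. By Propositions \ref{P1}(b)
and \ref{P2}, with $\PP_{\mb s}$-probability tending to one,
\begin{equation}\label{key}
\text{the first visit to $\ms M$ after $\tau_s$ is at $\mathbf{s+1}$,
and occurs by time $\tau_s+\rho^{-2}$.}
\end{equation}
This proves Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T3}]
Start from $\moins$. By Lemma \ref{exit}, the times spent at $\moins$
before $\tau_{-1}$ and before $H_{\{\zero,\plus\}}$ are exponential,
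with means $1/\kappa_{-1}$ and $\theta_\beta$. By \eqref{key} they
coincide with probability tending to one. Hence
$\kappa_{-1}\theta_\beta\to1$. Proposition \ref{P1} then gives
\eqref{theta}, as well as $\kappa_0\theta_\beta\to1$ and
$\kappa_1\theta_\beta\to0$. By Lemma \ref{iso}(a) applied to an
$n\times(n+1)$ rectangle, $\Gamma\ge6-2h$. Therefore
$\rho^{-2}/\theta_\beta\le CL^2e^{-2\beta}\to0$.

Let $a_{-1}=0$ and $a_0=H_\zero$, and let $a_1$ be the first visit to
$\plus$ after $a_0$. Let $b_s$ be the first exit from $\ms V_s$ after
$a_s$. By Proposition \ref{P1}(a), \eqref{key} and the strong Markov
property, $b_1/\theta_\beta\to\infty$ in probability, and
\[
\theta_\beta^{-1}\,(b_{-1},\,a_0,\,b_0,\,a_1)\;\longrightarrow\;
(\mf e,\,\mf e,\,\mf e+\mf e',\,\mf e+\mf e')
\]
in law, where $\mf e$, $\mf e'$ are independent exponential variables
of mean one. The bound in Proposition \ref{P1}(a) is uniform in time.
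So the strong Markov property at $a_s$ gives, for each $t\ge0$,
\[
\PP_\moins\big[\,a_s\le t\theta_\beta<b_s\,,\;
\sigma_{t\theta_\beta}\ne\mb s\,\big]\;\to\;0\;.
\]
As $\mf e$ and $\mf e+\mf e'$ have no atoms, the finite-dimensional
distributions of $\Psi(\sigma_{t\theta_\beta})$ converge to those of
the process equal to $-1$ on $[0,\mf e)$, to $0$ on
$[\mf e,\mf e+\mf e')$, and to $1$ afterwards. This is the chain in the
statement. For the initial states $\zero$ and $\plus$, omit the first
one or two intervals.
\end{proof}

\section{Tori of fixed length}\label{fixed}

On a fixed torus, the positive spins created in the last gap may form a
band. The first assertion of Theorem \ref{T2} then fails. For odd $L$,
the same applies to \cite[Proposition 2.1]{LL}, which concerns the same
dynamics in fixed volume.

\begin{proposition}
If $L$ is a fixed and sufficiently large odd integer, then
\[
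\liminf_{\beta\to\infty}\PP_\moins[H_\plus<H_\zero]\;>\;0\;.
\]
\end{proposition}

\begin{proof}
Apart from making $L$ large compared to $n$, the assumption
$L\to\infty$ served only to find free squares in a ring. So, with
probability tending to one, the chain reaches a seed in a ring $G$
before visiting $\{\zero,\plus\}$. Choose coordinates in which
$G=\TT_L\times\{0,1\}$ and the two sites of the seed avoid
\[
Z\;=\;\{(0,0)\}\,\cup\,\{(1,1),(3,1),\dots,(L-2,1)\}\;.
\]
No two sites of $Z$ are adjacent, and $G\setminus Z$ is connected.

Turn the rest of $G\setminus Z$ into $0$, each site next to one already
turned. Then turn the sites of $Z$ into $+1$. Finally, turn into $+1$
the sites $(0,1),(2,1),\dots,(L-1,1)$, followed by
$(1,0),\dots,(L-1,0)$. Each of these flips has rate one, and there are
at most $4L$ of them. The chain thus follows this path, which avoids
$\zero$, with probability at least $(2L^2)^{-4L}$.

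The path ends at a band of $+1$-spins of width two in a background of
$0$-spins. For a band $Q$, Lemmas \ref{wait}--\ref{gap} use only that
its width is at least two: in Lemma \ref{wait}, let $\ms V$ consist of
$Q$ and the sets $Q\cup\{x\}$. Applied with $s=0$, they lead the chain
to $\plus$ before $\zero$ with probability tending to one.
\end{proof}

\end{document}
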